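\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\f}{\infty}
\newcommand{\us}{\mathbf U}
\newcommand{\vs}{\mathbf V}
\newcommand{\bl}{\mathscr B^L}
\newcommand{\ee}{\mathscr E}
\newcommand{\hh}{\mathfrak h}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}
\title{On the exact regularity of the Hausdorff dimension of the univoque set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allaart and Kong proved that the entropy $H(q)$ and the Hausdorff dimension $D(q)$ of the set of numbers with a unique expansion in base $q$ over $\{0,\dots,M\}$ are continuous in $q$. We find the modulus of continuity of $H$ exactly, up to a bounded change of scale. At a bifurcation point the local H\"older exponent is $D(q)$, except at one base for each odd $M\ge3$, where it is $D(q)/2$. The pointwise exponent can be larger. We show that it is at most $\frac{1+\sqrt5}{3}D(q)$, that the left pointwise exponent is at most $\frac{1+\sqrt5}{2}D(q)$, and that both bounds are attained.
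\end{abstract}
\maketitle

\section{Introduction}

Let $M\ge1$ be an integer and $\Omega:=\{0,1,\dots,M\}^{\mathbb N}$. Given $q\in(1,M+1]$, a sequence $(x_i)\in\Omega$ is a \emph{$q$-expansion} of the number
\[
\pi_q((x_i)):=\sum_{i=1}^\f x_iq^{-i}.
\]
The \emph{univoque set} $\mathcal U_q$ consists of the numbers with exactly one $q$-expansion, and $\us_q:=\pi_q^{-1}(\mathcal U_q)$. We study the functions
\[
H(q):=h(\us_q),\qquad D(q):=\dim_H\mathcal U_q,
\]
where $h(X)$ is the exponential growth rate of the number of words of length $n$ occurring in $X$. Logarithms are natural. The function $H$ is nondecreasing, and it is positive exactly when $q$ exceeds the Komornik--Loreti constant $q_{KL}$ \cite{GS,KLD}. Completing the work of Komornik, Kong and Li \cite{KKL}, Allaart and Kong \cite{AK} proved that $H$ is continuous and that $D(q)=H(q)/\log q$. For two digits, Lu, Steiner and Zou \cite{LSZ} extended the continuity to expansions with two bases.

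Quantitative results are known in related settings. Carminati and Tiozzo \cite{CT} found the local H\"older exponent of the dimension for expanding circle maps with a one-sided hole. Tiozzo \cite{T} did the same for the entropy of unimodal maps as a function of the kneading angle, which corresponds to our case $M=1$ in another parameter. He also showed that along a sequence at distances $\delta$ from the Feigenbaum angle the entropy has order $1/\log(1/\delta)$. Bandtlow and Rugh \cite{BR} gave a lower bound for the exponent for general holes, in which the order of a pole appears as a divisor. See also \cite{DM} for the quadratic family and \cite{Kew} for core entropy.

The aim of this paper is to determine the regularity of $H$ for every $M$, both globally and at every point. Let $\omega_f(\delta):=\sup\{|f(p)-f(q)|:|p-q|\le\delta\}$. Let $\vp:=(1+\sqrt5)/2$, and let $\xi\approx1.51288$ be the root of $x^4-x^3-x^2+x-1$ in $(1,2)$. Define a nonincreasing step function on $(0,\f)$ by
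\[
\Theta(x):=\begin{cases}2^{-j}\log\vp&\text{if }3\cdot2^j<x\le5\cdot2^j,\\ 2^{-j}\log\xi&\text{if }5\cdot2^j<x\le6\cdot2^j,\end{cases}\qquad j\in\mathbb Z.
\]

\begin{theorem}\label{thm:1}
There is a constant $C=C(M)$ such that for all small $\delta>0$,
\[
\Theta(x+C)\le H(q_{KL}+\delta)\le\omega_H(\delta)\le\Theta(x-C),\qquad\text{where } x:=\frac{\log(1/\delta)}{\log q_{KL}}.
\]
Consequently, for every $M$,
\[
\liminf_{\delta\to0}\omega_D(\delta)\log\frac1\delta=3\log\vp\approx1.4436,\qquad
\limsup_{\delta\to0}\omega_D(\delta)\log\frac1\delta=6\log\xi\approx2.4841.
\]
\end{theorem}

So $\omega_H(\delta)$ equals $\Theta(x)$ unless $x$ is within bounded distance of a jump of $\Theta$.

Let $\ee$ be the set of bases at which $H$ is not locally constant. It has Hausdorff dimension one \cite{ABK}. The \emph{local H\"older exponent} $\hh_{\rm loc}(q)$ is the supremum of all $\theta\ge0$ such that $H$ is $\theta$-H\"older on a neighbourhood of $q$. For odd $M=2\nu+1\ge3$, Allaart, Baker and Kong \cite{AlBK} singled out the base
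\[
q_\star:=\tfrac12\big(\nu+3+\sqrt{\nu^2+6\nu+1}\big),
\]
which is the largest one with $H=\log2$. For other $M$, statements about $q_\star$ are to be ignored. Put $\kappa(q):=1/(H(q)-\log2)$ if $M\ge3$ is odd and $q>q_\star$, and $\kappa(q):=H(q)$ otherwise.

\begin{theorem}\label{thm:2}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item There is a constant $C=C(M)$ such that for all $1<p<q\le M+1$,
\[
H(q)-H(p)\le C\kappa(q)(q-p)^{D(q)}.
\]
\item $\hh_{\rm loc}(q)=D(q)$ for all $q\in\ee\setminus\{q_\star\}$, whereas $\hh_{\rm loc}(q_\star)=D(q_\star)/2$.
\end{enumerate}
\end{theorem}

For $M=1$, part (ii) is essentially the theorem of \cite{T}; we see that its analogue fails for odd $M\ge3$. Our last result concerns the \emph{pointwise} and \emph{left pointwise} exponents
\[
\hh(q):=\liminf_{p\to q}\frac{\log|H(p)-H(q)|}{\log|p-q|},\qquad
\hh^-(q):=\liminf_{p\nearrow q}\frac{\log(H(q)-H(p))}{\log(q-p)}.
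\]
The second is of interest on the set $\bl:=\{q:H(p)<H(q)\text{ for all }p<q\}$.

\begin{theorem}\label{thm:3}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item We have $\hh(q_\star)=D(q_\star)/2$, and
\begin{align*}
D(q)\le\hh(q)&\le\tfrac{1+\sqrt5}{3}D(q)\qquad\text{for all }q\in\ee\setminus\{q_\star\},\\
D(q)\le\hh^-(q)&\le\tfrac{1+\sqrt5}{2}D(q)\qquad\text{for all }q\in\bl.
\end{align*}
\item Both upper bounds are attained simultaneously on a dense subset of $\ee$.
\item Both lower bounds are attained outside a set of packing dimension zero.
\end{enumerate}
\end{theorem}

In particular, $H$ is not differentiable at any $q\in\ee$ with $D(q)<3/(1+\sqrt5)$, while $H'=0$ on a dense subset of $\{q\in\ee:D(q)>3/(1+\sqrt5)\}$. Exponents smaller than one are the same for $H$ and $D$. Proposition \ref{prop:formula} gives a formula for both pointwise exponents, but we do not determine which intermediate ratios $\hh(q)/D(q)$ occur.

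Our approach is to invert $H$ by means of a symmetric interval map of constant slope. This is a form of the kneading equation (cf.~\cite{MT,BSV,LSZ}); for even $M$ the map is the symmetric $\beta$-transformation of \cite{AS}. Section \ref{sec:2} contains this construction and an explicit transversality estimate. The global bounds are proved in Section \ref{sec:3} and the local exponents are found in Section \ref{sec:4}. Theorem \ref{thm:3} is proved in Section \ref{sec:5}, with cutting times and the kneading map borrowed from unimodal dynamics \cite{Hof,Bru}. The extremal bases have the Fibonacci combinatorics studied in \cite{LM}.

\section{Symbolic univoque sets and symmetric expansions}\label{sec:2}

We write $\si$ for the left shift, $\prec$ for the lexicographic order, and $\overline x$ for the word or sequence with digits $M-x_i$. The word $w^+$ is $w$ with its last digit increased by one. For distinct $x,x'\in\Omega$, let $m(x,x')$ be the first index at which they differ. In Sections \ref{sec:2} and \ref{sec:3}, the positive constants $c,C$ and those implied by $\asymp$ depend only on $M$.

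Let $\al(q)$ be the largest $q$-expansion of $1$ not ending in $0^\f$, and
\[
\vs_q:=\{x\in\Omega:\overline{\al(q)}\preceq\si^nx\preceq\al(q)\text{ for all }n\ge0\}.
\]
We use the following known facts.
\begin{enumerate}[(F1)]
\item The map $\al$ is an increasing bijection from $(1,M+1]$ onto the set of sequences $a$ not ending in $0^\f$ with $\si^na\preceq a$ for all $n$. If all shifts of $x$ are $\preceq\al(q)$, then $\pi_q(x)\le1$ (\cite{P}; see also \cite[Lemma 2.1]{AK}).
\item $H(q)=h(\vs_q)$. This is \cite[Proposition 2.6]{AK} for $q_{KL}<q<M+1$, and follows for the other $q$ by monotonicity and continuity.
\item Let $(\tau_i)_{i\ge0}=01101001\ldots$ be the Thue--Morse sequence. Then $\al_i(q_{KL})$ equals $\nu+\tau_i$ if $M=2\nu+1$, and $\nu+\tau_i-\tau_{i-1}$ if $M=2\nu$ \cite{KL}.
\item If $[p_L,p_R]$ is a \emph{plateau}, that is, a maximal nondegenerate interval on which $H$ is a positive constant, then $\al(p_L)=w^\f$ and $\al(p_R)=w^+\overline w^{\,\f}$ for some word $w$. For $M=2\nu+1\ge3$, the plateau with $H=\log2$ is $[\nu+2,q_\star]$, with $w=\nu+1$ (\cite{ABK}, \cite[Lemma 3.1]{AlBK}).
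\end{enumerate}
Note that $\ee$ consists of $q_{KL}$, the set $\bl$, and the right endpoints of the plateaus. The first lemma is a variant of a standard estimate (cf.~\cite[Lemma 3.5]{AlBK}).

\begin{lemma}\label{lem:dist}
Let $q_{KL}\le p<q\le M+1$, $m:=m(\al(p),\al(q))$ and
$f(s):=\sum_{i\ge m}(\al_i(q)-\al_i(p))s^{m-i}$.
Then $q-p\asymp q^{-m}f(q)$ and $f(q)\le C$. If $\al(q)\in\vs_q$, then $f(q)\ge(M+1-q)/(q-1)$. If $q=M+1$, then $f(q)\ge1$.
\end{lemma}

\begin{proof}
We have $q^{-m}f(q)=\pi_p(\al(p))-\pi_q(\al(p))$, which is $\asymp q-p$ by the mean value theorem. The bound $f(q)\le C$ is clear. By (F1), $\pi_q(\si^m\al(p))\le1$, so $f(q)\ge\pi_q(\si^m\al(q))$. This number is $1$ if $q=M+1$. If $\al(q)\in\vs_q$, it is at least $M/(q-1)-1$, by (F1) applied to its reflected sequence.
\end{proof}

For $\la\in(1,M+1]$ define $T_\la:(-1,1]\to(-1,1]$ by $T_\la y:=\la y-(2d-M)$, where the \emph{digit} $d\in\{0,\dots,M\}$ is the only integer that puts the value in $(-1,1]$. Let $\ga=\ga(\la)$ be the digit sequence of the orbit $y_n=y_n(\la):=T_\la^n1$, and put $\ep_n:=2\ga_n-M$. Thus
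\begin{equation}\label{eq:rec}
y_0=1,\qquad y_n=\la y_{n-1}-\ep_n\in(-1,1].
\end{equation}
Set
\[
\psi_\la(x):=\sum_{i\ge1}(2x_i-M)\la^{-i},\qquad G_\la(z):=\sum_{n\ge0}y_n(\la)z^n.
\]
Then $\psi_\la(\overline x)=-\psi_\la(x)$ and $\psi_\la(\si^n\ga)=y_n$. Summing \eqref{eq:rec} gives, for all $\la,\mu\in(1,M+1]$,
\begin{equation}\label{eq:incr}
1-\psi_\la(\ga(\mu))=(1-\mu/\la)\,G_\mu(1/\la).
\end{equation}
Moreover, if $x\prec\ga$ and $m=m(x,\ga)$, then
\begin{equation}\label{eq:first}
1-\psi_\la(x)\ge\la^{-m}\big((1+y_m)+(1-\psi_\la(\si^mx))\big).
\end{equation}

\begin{proposition}\label{prop:inverse}
For each $\la\in(1,M+1]$ we have $\overline\ga\prec\si^n\ga\preceq\ga$ for all $n\ge0$, so $\ga(\la)=\al(q_\la)$ for a unique base $q_\la$. Furthermore, $|\psi_\la|\le1$ on $\vs_{q_\la}$, and
\[
H(q_\la)=\log\la.
\]
The map $\la\mapsto\ga(\la)$ is strictly increasing and left continuous, and $\bl=\{q_\la:1<\la\le M+1\}$.
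\end{proposition}

\begin{proof}
On the set of sequences all of whose shifts satisfy $|\psi_\la|\le1$, the function $\psi_\la$ is nondecreasing, as one sees from the first differing digit. Hence the digit sequence of any $y\in(-1,1]$ is $\succ\overline\ga$ and $\preceq\ga$. This gives the first claim, and shows that all digit sequences lie in $\vs:=\vs_{q_\la}$.

Let $s:=\max_{\vs}\psi_\la$. If $s>1$, then \eqref{eq:first} gives $s-1\le(s-1)/\la$, which is absurd. So $|\psi_\la|\le1$ on $\vs$. By \eqref{eq:first} and symmetry, the value $-1$ is taken only at $\overline\ga$. Thus each $x\in\vs$ is either a digit sequence, or consists of a prefix of a digit sequence, at most one more digit, and $\overline\ga$. Therefore $h(\vs)$ is the growth rate of the number $N_n$ of branches of $T_\la^n$.

Each branch has length at most $2\la^{-n}$, so $N_n\ge\la^n$. Fix $k$, and let $\eta>0$ be the length of the shortest branch of $T_\la^k$. An interval of length $l$ meets at most $2+l/\eta$ of these branches. The images of the branches of $T_\la^n$ have total length $2\la^n$, so $N_{n+k}\le2N_n+2\la^n/\eta$. Hence $h(\vs)\le\log\max(\la,2^{1/k})$ for every $k$, and $H(q_\la)=\log\la$ by (F2).

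It follows that $q_\la$ and $\ga(\la)$ are strictly increasing. As $\mu\nearrow\la$, the expression \eqref{eq:incr} tends to $0$. By \eqref{eq:first} it is at least $\la^{-m}(1+y_m)>0$, where $m=m(\ga(\mu),\ga(\la))$. So $m\to\f$, and $q_\mu\nearrow q_\la$ by Lemma \ref{lem:dist}. Thus $q_\la$ is the least base with entropy $\log\la$.
\end{proof}

We abbreviate $m(\mu,\la):=m(\ga(\mu),\ga(\la))$ and $m_0(\la):=m(\al(q_{KL}),\ga(\la))$. A hat marks objects belonging to $M=1$. With the conventions $\sgn0:=-1$, $\hat y_{-1}:=0$ and $\hat\ep_0:=-1$, we have $\hat\ep_n=\sgn\hat y_{n-1}$. The next lemma is the familiar Thue--Morse renormalization (cf.~\cite{A}) in the variable $\la$.

\begin{lemma}\label{lem:renorm}
Let $1<\mu<\la\le2$.
\begin{enumerate}[{\rm(i)}]
\item $G_\la=\hat G_\la$ if $M$ is odd, and $G_\la(z)=(1-z)\hat G_\la(z)$ if $M$ is even. The numbers $m(\mu,\la)$ and $m_0(\la)$ do not depend on $M$.
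\item If $\la\le\sqrt2$, then $\hat G_\la(z)=(1-z)(1+\la z)\hat G_{\la^2}(z^2)$, $m(\mu,\la)=2m(\mu^2,\la^2)$ and $m_0(\la)=2m_0(\la^2)$.
\item $m_0$ equals $3$ on $(\vp,2]$, $5$ on $(\xi,\vp]$ and $6$ on $(\sqrt\vp,\xi]$. It is at least $10$ on $(1,\sqrt\vp]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions \eqref{eq:rec} and $\ep_n\equiv M\pmod2$ determine the orbit. For odd $M$ this gives $\ep_n=\hat\ep_n$. For even $M$, the numbers $\hat y_n-\hat y_{n-1}=(\la-1)\hat y_{n-1}-\sgn\hat y_{n-1}$ lie in $(-1,1]$ and satisfy \eqref{eq:rec} with $\ep_n=\hat\ep_n-\hat\ep_{n-1}$. Together with (F3) this proves (i).

For (ii) put $v_n:=\hat y_n(\la^2)$. The numbers
\[
y_{2n}:=v_n-\la v_{n-1}=\la(\la-1)v_{n-1}-\sgn v_{n-1},\qquad y_{2n+1}:=(\la-1)v_n
\]
lie in $(-1,1]$ and satisfy \eqref{eq:rec} with $\ep_{2n}=-\ep_{2n+1}=\hat\ep_n(\la^2)$. This substitution fixes the sequence $(2\tau_n-1)$, and (ii) follows.

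Finally, $\hat y_1=\la-1$ and $\hat y_2=\la^2-\la-1$. For $\la\le\vp$ we get $\hat y_3=(\la-1)^2(\la+1)$ and $\hat y_4=\la^4-\la^3-\la^2+\la-1$. For $\la\le\xi$ we get $\hat y_5=(\la-1)(\la^4-\la^2-1)$. Comparing the signs with $\tau_1\dots\tau_6=110100$, and using (ii), gives (iii).
\end{proof}

We also need $G$ to stay away from zero. Transversality of this kind is classical for tent maps \cite{BM}; here explicit constants are required.

\begin{lemma}\label{lem:trans}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item If $\sqrt\vp<\mu\le2$ and $0\le z\le\min(1/\mu,1/\sqrt2)$, then $\hat G_\mu(z)\ge2/5$.
\item Let $\sqrt\vp<\mu\le\la$ and $\la>\sqrt2$. If $M$ is odd and $\mu>2$, then $G_\mu(1/\la)\ge(\la-2)/(\la-1)$. Otherwise $G_\mu(1/\la)\ge1/10$.
\item $G_\la(1/\la)>0$ for all $\la\in(1,M+1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) First let $\mu>\sqrt2$. Put $P_j:=\hat y_j+z\hat y_{j+1}=(1+\mu z)\hat y_j-z\sgn\hat y_j$. Then $P_0=1+(\mu-1)z\ge1$ and $P_j\ge-P_0$ for all $j$. So
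\[
\hat G_\mu(z)=\sum_{j\ge0}P_{2j}z^{2j}\ge1-\frac{z^4}{1-z^2}+z^2P_2.
\]
If $\mu\le\vp$, then $1-\sqrt2\le\hat y_2\le0$, so $P_2\ge z-5/6$. The right side is then at least $1/2-z^2(5/6-z)\ge2/5$. If $\mu>\vp$, then $P_2\ge-z$ and $z<1/\vp$, so the right side is at least $1-2\vp^{-3}>2/5$.

Now let $\mu\le\sqrt2$. For $s=z^2\le1/2$ we have $\hat G_{\mu^2}(s)\ge1+(\vp-1)s-s^2/(1-s)\ge4/5$. Also $(1-z)(1+\mu z)\ge1-z^2\ge1/2$. Apply Lemma \ref{lem:renorm}(ii).

(ii) For $\mu\le2$ use (i) and Lemma \ref{lem:renorm}(i). For $\mu>2$, the bound $|y_n|\le1$ gives $G_\mu(1/\la)\ge(\la-2)/(\la-1)$, which is at least $1/2$ if $\mu>3$. If $M$ is even and $2<\mu\le3$, then $y_1=\mu-2>0$, so $G_\mu(1/\la)\ge1-1/(\la(\la-1))\ge1/2$.

(iii) This follows from (ii) and Lemma \ref{lem:renorm}.
\end{proof}

\section{Modulus of continuity of $H$}\label{sec:3}

We shall use that $\Theta(2x)=\Theta(x)/2$, and that $x\Theta(x)$ has infimum $3\log\vp$ and maximum $6\log\xi$. The following lemma says that, among cylinders of a given length, $H$ oscillates most on the one containing $\al(q_{KL})$.

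\begin{lemma}\label{lem:osc}
Let $1<\mu<\la\le2$ and $m:=m(\mu,\la)$. Then
\[
\log(\la/\mu)\le C\la^{-m}\log\la\qquad\text{and}\qquad\log(\la/\mu)\le\Theta(m).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:renorm} we may take $M=1$. If $\la\le\sqrt2$, squaring $\mu$ and $\la$ doubles both sides of both inequalities. So we may assume $\la>\sqrt2$.

Since $|\psi_\la|\le1$ on $\vs_{q_\la}$, we have $1-\psi_\la(\ga(\mu))\le2\la^{1-m}$. Thus \eqref{eq:incr} and Lemma \ref{lem:trans}(i) give
\begin{equation}\label{eq:five}
1-\mu/\la\le5\la^{1-m}\qquad\text{if }\mu>\sqrt\vp.
\end{equation}
If $\mu\le\sqrt\vp$, then $m\le6$ by Lemma \ref{lem:renorm}(iii). The first inequality follows. For the second we distinguish two cases.

\medskip
\emph{Case 1:} $m\le m_0(\la)$. By Lemma \ref{lem:renorm}(iii) and $\Theta(3)=2\log\xi>\log2$, we have $\log\la\le\Theta(m_0(\la))\le\Theta(m)$.

\medskip
\emph{Case 2:} $m>m_0(\la)$. Then $m_0(\mu)=m_0(\la)$, so $\mu$ and $\la$ lie together in one of the intervals $(\vp,2]$, $(\xi,\vp]$, $(\sqrt\vp,\xi]$. Accordingly, $\log(\la/\mu)$ is less than $0.22$, $0.07$ or $0.18$. Since $\Theta(10)>0.24$ and $\Theta(12)>0.2$, we are done unless $m\ge13$, or $m\ge11$ and $\la>\vp$. In these cases $\la^{1-m}\le1/64$, and \eqref{eq:five} gives
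\[
m\log(\la/\mu)\le6m\la^{1-m}\le78/64<3\log\vp\le m\Theta(m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}(i)]
First let $p=q_\mu$ and $q=q_\la$, with $m$ and $f$ as in Lemma \ref{lem:dist}. Note that $\la^{-m}=(q^{-m})^{D(q)}$ and $D(q)\le1$.

If $\la\le\sqrt2$, then $q\le q_{\sqrt2}<M+1$. Hence $q^{-m}\le C(q-p)$, and Lemma \ref{lem:osc} gives the result. If $\mu\le\sqrt\vp$ and $\la>\sqrt2$, then $q-p\ge c$ and $\kappa(q)\ge c$, so there is nothing to prove. In the remaining case, \eqref{eq:incr} and Lemma \ref{lem:trans}(ii) give
\[
\log(\la/\mu)\le C\kappa(q)\big(1-\psi_\la(\ga(\mu))\big)=2C\kappa(q)\la^{-m}f(\la).
\]
It suffices to show $f(\la)\le Cf(q)$, because then $\la^{-m}f(\la)\le C(q^{-m}f(q))^{D(q)}\le C(q-p)^{D(q)}$.

This is clear if $\la=q=M+1$. Otherwise let $N$ be the position of the first nonzero digit of $\overline\ga$. The equations $\pi_q(\ga)=\psi_\la(\ga)=1$ can be written as
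\[
M+1-q=(q-1)\pi_q(\overline\ga),\qquad M+1-\la=2(\la-1)\pi_\la(\overline\ga).
\]
Hence $M+1-q\ge c(M+1)^{-N}$ and $M+1-\la\le C\la^{-N}$. The latter implies $((M+1)/\la)^N\le\exp(CN\la^{-N})\le C$. Therefore $M+1-\la\le C(M+1-q)$, and by Lemma \ref{lem:dist},
\[
|f(\la)-f(q)|\le C|\la-q|\le C(M+1-q)\le Cf(q).
\]

For arbitrary $p<q$, take $H(p)<\log\mu<\log\la<H(q)$. Then $p<q_\mu<q_\la<q$, so $(q_\la-q_\mu)^{D(q_\la)}\le M(q-p)^{\log\la/\log q}$. Now let $\log\mu\to H(p)$ and $\log\la\to H(q)$.
\end{proof}

If $q>q_\star$ and $q-p\le q_\star-\nu-2$, then $H(q)-H(p)\le1/\kappa(q)$ by (F4). So for every $M$, and all $p<q$ with $q-p$ sufficiently small,
\begin{equation}\label{eq:half}
H(q)-H(p)\le C(q-p)^{D(q)/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $\la:=\exp\Theta(x+C_1)$. This is $\vp^{2^{-j}}$ or $\xi^{2^{-j}}$ for some $j\ge0$, and by Lemma \ref{lem:renorm}, $m_0(\la)$ is $5\cdot2^j$ or $6\cdot2^j$ respectively. In both cases $m_0(\la)\ge x+C_1$. Lemma \ref{lem:dist} gives $q_\la-q_{KL}\le Cq_{KL}^{-x-C_1}\le\delta$ if $C_1$ is a large constant. Thus $H(q_{KL}+\delta)\ge\Theta(x+C_1)$. The middle inequality holds because $H(q_{KL})=0$.

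Now let $0<q-p\le\delta$. If $q\ge q_{KL}+1/x$, then $D(q)\ge c/\log x$ by the bound just proved. So \eqref{eq:half} gives $H(q)-H(p)\le C\exp(-cx/\log x)$, which is less than $\Theta(x)$ for small $\delta$.

If $q<q_{KL}+1/x$, take $H(p)<\log\mu<\log\la<H(q)$ and $m:=m(\mu,\la)$. For small $\delta$ we have $\la\le\sqrt2$, and Lemma \ref{lem:dist} gives $\delta\ge cq^{-m}$. Since $\log q\le\log q_{KL}+1/x$, this means $m\ge x-C$. By Lemma \ref{lem:osc}, $\log(\la/\mu)\le\Theta(x-C)$, and hence $H(q)-H(p)\le\Theta(x-C)$.

Finally, $D=H/\log q$ gives
\[
\frac{H(q_{KL}+\delta)}{\log(q_{KL}+\delta)}\le\omega_D(\delta)\le\frac{\omega_H(\delta)}{\log q_{KL}}+C\delta.
\]
So the upper and lower limits of $\omega_D(\delta)\log(1/\delta)$ are those of $x\Theta(x)$.
\end{proof}

\section{H\"older exponents of $H$}\label{sec:4}

From now on constants may depend on $\la$. Call $\la$ \emph{periodic} if $y_n=1$ for some $n\ge1$. Periodic slopes are dense. Indeed, $\ep_n$ can only jump where $y_n=1$ or an earlier digit jumps, so $\ga$ would be constant on an open interval containing none of them. Define
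\[
\ell(n):=\min_{0\le i\le n}\la^{-i}(1+y_i),\qquad\ell^+(n):=\min_{1\le i\le n}\la^{-i}(1-y_i),\qquad L(n):=\ell(n)+\ell^+(n).
\]
Clearly $0<\ell(n)\le L(n)\le2\la^{-n}$.

\begin{proposition}\label{prop:formula}
For $q=q_\la$,
\[
\hh^-(q)=D(q)\liminf_{n\to\f}\frac{-\log_\la\ell(n)}{n},\qquad
\hh(q)=D(q)\liminf_{n\to\f}\frac{-\log_\la L(n)}{n}.
\]
If $\la$ is periodic, both exponents equal $D(q)$.
\end{proposition}

\begin{proof}
Let $J_n$ be the interval of all $\mu$ such that $\ga(\mu)$ begins with $\ga_1\dots\ga_n$, and put
\[
g_i^\pm(\mu):=\mu^{-i}\mp\Big(1-\sum_{j=1}^i\ep_j\mu^{-j}\Big),\qquad\text{where }\ep_j=\ep_j(\la).
\]
By \eqref{eq:rec}, $\mu\in J_n$ if and only if $g_i^-(\mu)>0$ and $g_i^+(\mu)\ge0$ for $1\le i\le n$. In that case $g_i^\pm(\mu)=\mu^{-i}(1\mp y_i(\mu))$.

The derivatives of $g_i^-$ and $-g_i^+$ converge, uniformly near $\la$, to the derivative of $\mu\mapsto1-\psi_\mu(\ga)$. By \eqref{eq:incr} and Lemma \ref{lem:trans}(iii), its value at $\la$ is $G_\la(1/\la)/\la>0$. So there is an $i_0$ such that $(g_i^-)'\asymp1$ and $-(g_i^+)'\asymp1$ for all $i>i_0$ on a fixed neighbourhood of $\la$. The conditions with $i\le i_0$ hold on a left neighbourhood of $\la$, by left continuity. They also hold on a right neighbourhood if $\la$ is not periodic. Hence, for large $n$, the point $\inf J_n$ is a zero of some $g_i^-$ with $i\le n$, and
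\[
\la-\inf J_n\asymp\ell(n),\qquad\sup J_n-\la\asymp\ell^+(n),
\]
the latter for nonperiodic $\la$.

Lemma \ref{lem:dist} gives $|q_\mu-q|\asymp q^{-m(\mu,\la)}$ for $\mu$ near $\la$. (For $\mu>\la$ we use that $q_\mu-q\le Cq^{-m}$ implies $q_\mu^m\asymp q^m$.) Since $H(q_\mu)=\log\mu$ and $H$ is monotone,
\[
H(q)-H(q-cq^{-n})\le C\ell(n),\qquad H(q)-H(q-Cq^{-n})\ge c\,\ell(n).
\]
For nonperiodic $\la$ the same holds on the right of $q$ with $\ell^+(n)$. This proves the formula for $\hh^-$, and that for $\hh$ when $\la$ is not periodic.

If $\la$ is periodic, then $L(n)=\ell(n)\asymp\la^{-n}$ for large $n$, so $\hh(q)\le\hh^-(q)=D(q)$. Since $q\ne q_\star$, Theorem \ref{thm:2}(i) gives $\hh(q)\ge D(q)$.
\end{proof}

\begin{lemma}\label{lem:right}
If $q$ is the right endpoint of a plateau, then $\hh(q)=D(q)$, except that $\hh(q_\star)=D(q_\star)/2$.
\end{lemma}

\begin{proof}
The lower bounds follow from Theorem \ref{thm:2}(i) and \eqref{eq:half}. Let $\la:=e^{H(q)}$ and $a:=\al(q)$. By (F4), $\ga(\la)=w^\f$ and $a=w^+\overline w^{\,\f}$, so $\psi_\la(a)=1$. As $\mu\searrow\la$ we have $q_\mu\searrow q$. By Lemma \ref{lem:dist}, $m:=m(a,\ga(\mu))\to\f$ and $q_\mu-q\le Cq^{-m}$.

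For large $m$, the sequence $\si^ma$ is one of the finitely many shifts of $\overline{\ga(\la)}$, and $\psi_\la<1$ at each of them. So \eqref{eq:first}, applied with slope $\mu$, gives $1-\psi_\mu(a)\ge c\mu^{-m}$. The left side is at most $C(\mu-\la)$, and therefore $\hh(q)\le D(q)$. If $q=q_\star$, then $\la=2$, $a=(\nu+2)\nu^\f$ and
\[
1-\psi_\mu(a)=\frac{(\mu-2)^2}{\mu(\mu-1)}.
\]
Hence $\mu-2\ge c\mu^{-m/2}$, and $\hh(q_\star)\le D(q_\star)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}(ii)]
The lower bounds follow from part (i), \eqref{eq:half} and the continuity of $D$. Every neighbourhood of a point $q\in\ee$ contains $q_\la$ for all $\la$ in some open interval, hence for some periodic $\la$. At such a base $\hh=D$, so $\hh_{\rm loc}(q)\le D(q)$. Finally, $\hh_{\rm loc}(q_\star)\le\hh(q_\star)=D(q_\star)/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:3}}\label{sec:5}

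Theorem \ref{thm:1} gives $\hh(q_{KL})=0=D(q_{KL})$, and Lemma \ref{lem:right} deals with the right endpoints of plateaus. So it remains to consider $q=q_\la$. The lower bounds in (i) follow from Proposition \ref{prop:formula}.

Define the \emph{cutting times} of $\la$ by $S_0:=0$ and
\[
S_{k+1}:=\min\{n>S_k:\ga_n\ne M-\ga_{n-S_k}\}.
\]
They are finite because $\si^{S_k}\ga\succ\overline\ga$. Put $e_k:=1+y_{S_k}$.

\begin{lemma}\label{lem:cut}
We have $\ell(n)=\la^{-S_k}e_k$ for $S_k\le n<S_{k+1}$. The gap $s:=S_{k+1}-S_k$ is determined by
\begin{equation}\label{eq:gap}
\ell(s)<e_k\le\ell(s-1).
\end{equation}
It is a cutting time $S_{Q(k+1)}$, and $Q(k+1)\le k$ for $k\ge1$. With $r_k:=\ga_{S_{k+1}}-(M-\ga_s)\ge1$,
\begin{equation}\label{eq:drop}
\ell(S_k)-\ell(S_{k+1})=\la^{-S_k}\ell(s)+2(r_k-1)\la^{-S_{k+1}}.
\end{equation}
Finally, for $k\ge1$ and $0\le u<s$,
\begin{equation}\label{eq:L}
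L(S_k+u)=\min\{L(S_k),\la^{-S_k}\ell(u)\}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:rec}, $y_{S_k+u}=\la^ue_k-y_u$ for $0\le u<s$, and
\[
\la^se_k=(1+y_s)+e_{k+1}+2(r_k-1).
\]
From the first identity and $y_{S_k+u}\le1$ we get $e_k\le\ell(s-1)$. From the same identity and $y_u\le1$ we get $\la^{-u}(1+y_{S_k+u})\ge e_k$. The second identity gives $e_k>\la^{-s}(1+y_s)$ and $e_k>\la^{-s}e_{k+1}$. By induction, $\ell$ decreases exactly at the positive cutting times, and \eqref{eq:gap} and \eqref{eq:drop} hold. In particular $s$ is a cutting time, and $s<S_{k+1}$ for $k\ge1$. The first identity also gives
\[
\la^{-S_k-u}(1-y_{S_k+u})+\ell(S_k)=\la^{-S_k-u}(1+y_u),
\]
which implies \eqref{eq:L}.
\end{proof}

\subsection{The left exponent and the exceptional set.}\label{ss:left}
Suppose $\hh^-(q)>D(q)$. Then $\la^n\ell(n)\to0$, so \eqref{eq:gap} and \eqref{eq:drop} show that
\begin{equation}\label{eq:tail}
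Q(k)\to\f,\qquad r_k=1\ \text{ for all large }k.
\end{equation}

We first prove (iii). Fix $N\ge2$ and a word $w$. Consider the slopes for which $\ga$ begins with $w$, the length of $w$ is a cutting time, and all later gaps are at least $N$ and have $r_k=1$. Then $\ga_1\dots\ga_n$ is determined by $w$ and the cutting times up to $n$, so it takes at most $\sum_{i\le n/N}\binom ni\le(eN)^{n/N}$ values. By Lemma \ref{lem:dist}, the corresponding bases form a set of upper box dimension at most $\log(eN)/(N\log q_{KL})$. For each $N$, countably many such sets cover all bases satisfying \eqref{eq:tail}. So $\hh^->D$ only on a subset of $\bl$ of packing dimension zero. Since $D\le\hh\le\hh^-$ on $\bl$ and $\ee\setminus\bl$ is countable, (iii) follows.

Next, \eqref{eq:drop} and \eqref{eq:tail} give, for large $k$,
\[
\ell(S_k)=\sum_{j>k}\la^{-S_{j-1}}\ell(S_{Q(j)}),\qquad\sum_{j>k}\la^{-S_{j-1}}<1.
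\]
Hence $Q(j)<k$ for some $j>k$. Starting from a large $j_0$, we can therefore define an increasing sequence by
\[
j_{n+1}:=\max\{j:Q(j)<j_n\},\qquad t_n:=S_{j_n}.
\]
For $n\ge1$ we have $j_{n-1}\le Q(j_{n+1})<j_n$. So the gap $s$ ending at $t_{n+1}$ satisfies $t_{n-1}\le s<t_n$. This gives
\begin{equation}\label{eq:fib}
t_{n+1}\ge t_n+t_{n-1},
\end{equation}
and by \eqref{eq:gap}, $\ell(t_{n+1}-1)>\la^{s-t_{n+1}}\ell(s)\ge\la^{t_{n-1}-t_{n+1}}\ell(t_n-1)$. By induction,
\begin{equation}\label{eq:chain}
\ell(t_n-1)\ge c\la^{-t_n-t_{n-1}}.
\end{equation}
By \eqref{eq:fib}, $\liminf t_{n-1}/t_n\le1/\vp$. Thus $\hh^-(q)\le(1+1/\vp)D(q)=\vp D(q)$.

\subsection{The two-sided exponent.}
Let $Y:=\vp^5+\vp=6+3\sqrt5<12.71$, so that $1+1/Y=(1+\sqrt5)/3$. Suppose, for a contradiction, that $\hh(q)>(1+1/Y)D(q)$. Then $\la$ is not periodic, $\la^nL(n)\to0$, and Subsection \ref{ss:left} applies. All indices below are large.

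\begin{lemma}\label{lem:border}
There are indices $b_k<k$ such that $\la^{S_k}L(S_k)=e_{b_k}$, and for each $k$ one of the following holds:
\[
{\rm(a)}\ \ b_k=Q(Q(k));\qquad\qquad{\rm(b)}\ \ b_k=b_{k-1}+1\ \text{ and }\ Q(b_k)=Q(k).
\]
\end{lemma}

\begin{proof}
Put $\beta_k:=\la^{S_k}L(S_k)$ and $s:=S_{k+1}-S_k$. Since $1-y_{S_{k+1}}\to2$ and $\la^nL(n)\to0$, the function $\ell^+$ does not decrease at $S_{k+1}$. So \eqref{eq:drop} and \eqref{eq:L} give
\[
\beta_{k+1}=\la^s\big(\min\{\beta_k,\ell(s-1)\}-\ell(s)\big).
\]
If $\beta_k>\ell(s-1)$, then $\beta_{k+1}=e_{Q(Q(k+1))}$, by \eqref{eq:drop} applied to the gap ending at $s$. This happens infinitely often, for otherwise $\ell^+$ would eventually be a positive constant. Now suppose $\beta_k=e_b\le\ell(s-1)$. As $\beta_k>e_k>\ell(s)$, \eqref{eq:gap} gives $Q(b+1)=Q(k+1)$, and then $\beta_{k+1}=e_{b+1}$ by \eqref{eq:drop}.
\end{proof}

Call $k$ \emph{$n$-bad} if $Q(b_k+1)<j_n\le Q(k+1)$. Then $e_{b_k}>\ell(t_n-1)$ by \eqref{eq:gap}, so \eqref{eq:L} and \eqref{eq:chain} give
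\[
L(S_k+t_n-1)=\la^{-S_k}\ell(t_n-1)\ge c\la^{-S_k-t_n-t_{n-1}}.
\]
By Proposition \ref{prop:formula} and our assumption, there is thus a constant $Y'<Y$ such that
\begin{equation}\label{eq:K}
S_k\le K_n:=Y't_{n-1}-t_n\qquad\text{for every $n$-bad }k.
\end{equation}
Put $x_n:=t_n/t_{n-1}$. We will repeatedly use \eqref{eq:fib}, and the fact that $K_n\ge At_n+Bt_{n-1}$ implies $(A+1)x_n+B<Y$.

\emph{Level $n+1$} is the set of indices $k$ with $j_n<k\le j_{n+1}$. These satisfy $Q(k)\ge j_{n-1}$, and the numbers $S_{Q(k)}$ add up to $t_{n+1}-t_n$. Such an index is \emph{long} if $Q(k)\ge j_n$; the last one, $j_{n+1}$, is not long. A level without long indices is \emph{plain}. If level $n+1$ is not plain, then $t_{n+1}\ge2t_n+t_{n-1}$. Observe that if $k\ge j_{n+1}$ and $b_k<j_{n+1}$, then $k$ is $n$-bad unless $b_k+1$ is a long index of level $n+1$.

\step{1} \emph{$b_k<j_n$ for all $k\le j_{n+1}$.}
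Let $k^*$ be the least index with $Q(Q(k^*))\ge j_n$. Then $b_k<j_n$ for all $k<k^*$, by induction. Indeed, this is clear for $k\le j_n$, and for $k>j_n$ alternative (b) cannot give $b_k=j_n$, because $Q(j_n)<j_{n-1}\le Q(k)$. So $k^*-1$ is $n$-bad. Since $S_{k^*-1}\ge S_{Q(k^*)}\ge2t_n$, we get $x_n<Y/3=2+\sqrt5$. If $k^*\le j_{n+1}$, then $k^*$ is long and $t_{n+1}\ge4t_n+t_{n-1}$. This gives $x_{n+1}\ge4+1/x_n>2+\sqrt5$, a contradiction.

\step{2} \emph{We have}
\begin{align}
K_n&\ge2t_{n+1}+t_n&&\text{\emph{if level $n+1$ is plain,}}\label{eq:plain}\\
K_n&\ge t_{n+1}+t_n&&\text{\emph{if level $n+1$ has exactly one long index.}}\label{eq:one}
\end{align}
Let $k'$ be the least index with $Q(k')\ge j_{n+1}$, and put $i:=Q(k')$. Then $j_{n+1}<k'\le j_{n+2}+1$ and $S_{k'}\ge2t_{n+1}$. By minimality, (b) fails at $k'$ and $b_{k'}=Q(i)<j_{n+1}$.

If level $n+1$ is plain, then $k'$ is $n$-bad, and so is $j_{n+2}$ by Step 1. If $k'\le j_{n+2}$, then level $n+2$ is not plain and $t_{n+2}\ge2t_{n+1}+t_n$. Otherwise $S_{k'}\ge t_{n+2}+t_{n+1}\ge2t_{n+1}+t_n$. This proves \eqref{eq:plain}.

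Now let $u+1$ be the only long index of level $n+1$. If $k'$ is $n$-bad, \eqref{eq:one} holds. If not, then $Q(i)=u\ge j_n$, so $j_{n+1}<i\le j_{n+2}$ and $b_i<j_{n+1}$. Alternative (a) gives $b_i<u$ and (b) gives $b_i>u$. Hence $i$ is $n$-bad, and $S_i\ge t_{n+1}+t_n$. This proves \eqref{eq:one}.

\step{3} \emph{Each level has at most one long index, and no three consecutive levels fail to be plain.}
If level $n+1$ has two or more long indices, then $K_n\ge t_{n+1}\ge3t_n+t_{n-1}$, because $j_{n+1}$ is $n$-bad by Step 1. By Step 2, $K_n\ge3t_n+t_{n-1}$ in the other cases too. So $x_n<3$ for all $n$, which rules out two long indices. Moreover, a long index $k$ of level $n+1$ has $Q(k)=j_n$, since otherwise
\[
t_{n+1}\ge2S_{Q(k)}+t_{n-1}\ge2t_n+3t_{n-1}>3t_n.
\]
Note also that $x_n\ge2+1/x_{n-1}>7/3$ whenever level $n$ is not plain.

Suppose none of the levels $n,n+1,n+2$ is plain. Then the index $k'$ of Step 2 is the long index of level $n+2$, so $b_{k'}=Q(j_{n+1})<j_n$. Hence $K_n\ge2t_{n+1}\ge4t_n+2t_{n-1}$, which is impossible as $x_n>7/3$.

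\step{4} \emph{If $i$ is the long index of level $n$, then $Q(k)\ne i$ for all $k$ in level $n+1$.}
Suppose $Q(k)=i$. Then $k$ is not long, and $S_i\ge2t_{n-1}$. If level $n+1$ is plain, then $t_{n+1}\ge t_n+2t_{n-1}$, and \eqref{eq:plain} gives $K_n\ge3t_n+4t_{n-1}$. This is impossible as $x_n>7/3$.

Otherwise $t_{n+1}\ge2t_n+2t_{n-1}$, and \eqref{eq:one} gives $K_n\ge3t_n+2t_{n-1}$. So $x_n<2.68$ and $x_{n+1}\ge2+2/x_n>2.74$. But level $n+2$ is plain by Step 3. Thus \eqref{eq:plain} gives $K_{n+1}\ge3t_{n+1}+2t_n$ and $x_{n+1}<2.68$, a contradiction.

\step{5} \emph{If level $n+1$ is plain, then $K_n\ge3t_{n+1}+t_n$.}
Here every $k\ge j_{n+1}$ with $b_k<j_{n+1}$ is $n$-bad.

Suppose first that level $n+2$ is not plain, and let $k:=j_{n+2}+1$. Since $b_{k-1}<j_{n+1}\le Q(k)$, alternative (b) fails at $k$. The index $Q(k)\le j_{n+2}$ is not the long index of level $n+2$, by Step 4. So $b_k=Q(Q(k))<j_{n+1}$, and $K_n\ge t_{n+2}+t_{n+1}\ge3t_{n+1}+t_n$.

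Now suppose level $n+2$ is plain, so that $Q(i)<j_{n+1}$ for all $i\le j_{n+2}$. Let $k:=j_{n+3}$. Since $b_k<j_{n+2}$ and $j_{n+1}\le Q(k)<j_{n+2}$, alternative (b) fails and $b_k<j_{n+1}$. Thus $K_n\ge t_{n+3}$. If level $n+3$ has at least two indices, then $t_{n+3}\ge t_{n+2}+2t_{n+1}$ and we are done. If it has only one, then it is plain and $Q(j_{n+4})=j_{n+2}$. As before, (b) fails at $j_{n+4}$, so $b_{j_{n+4}}=Q(j_{n+2})<j_{n+1}$. Therefore
\begin{equation}\label{eq:last}
K_n\ge t_{n+4}\ge3t_{n+1}+2t_n.
\end{equation}

\step{6} \emph{Conclusion.}
If level $n+1$ is plain, Step 5 gives $K_n\ge4t_n+3t_{n-1}$. So $x_n<2$, and level $n$ is plain as well. By Step 3 there are arbitrarily high plain levels. Hence all high levels are plain, and $x_n<2$ for all large $n$. Two indices in level $n+1$ would give $x_{n+1}\ge1+2/x_n>2$, so every high level is a single index. Then $t_{n+1}=t_n+t_{n-1}$, and \eqref{eq:last} gives
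\[
Y'\ge\frac{t_{n+4}+t_n}{t_{n-1}}\longrightarrow\vp^5+\vp=Y.
\]
This contradiction completes the proof of (i).

\subsection{Bases attaining the bounds.}
To prove (ii), it suffices to find an extremal slope in any open interval $I\subset(1,M+1)$ with $\inf I>1$. Take a periodic $\la_0\in I$, with intervals $J_n$ as in the proof of Proposition \ref{prop:formula}. We write $\ell_\mu$ for the function $\ell$ of the slope $\mu$. Choose a cutting time $A_0$ of $\la_0$ so large that
\[
\inf J_{A_0}\in I,\qquad(\inf I)^{A_0}\ge8,\qquad2\ell_{\la_0}(A_0)<\min_n(1+y_n(\la_0)).
\]
Then choose a cutting time $A_1>A_0$ so large that $\mu_1:=\inf J_{A_1}$ exceeds $\inf J_{A_0}$ and is a zero of some $g_i^-$ with $i\le A_1$. Both $A_0$ and $A_1$ are cutting times of every $\mu\in(\mu_1,\la_0]$. On this interval the function
\[
F(\mu):=\mu^{A_1}\ell_\mu(A_1)/\ell_\mu(A_0)
\]
is continuous, tends to $0$ at $\mu_1$, and exceeds $2$ at $\la_0$.

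Put $A_{k+1}:=A_k+A_{k-1}$. For $\mu\in I$, the maps $z\mapsto\mu^{-A_k}/(1-z)$ send $[0,1/2]$ into itself with Lipschitz constant at most $1/2$. So there are continuous functions $\theta_k$ on $I$, $k\ge1$, with
\[
\theta_k=\frac{\mu^{-A_k}}{1-\theta_{k+1}},\qquad0<\theta_k\le2\mu^{-A_k}\le\frac14.
\]
By the intermediate value theorem, $F(\la)=1/(1-\theta_2(\la))$ for some $\la\in(\mu_1,\la_0)$. For this $\la$ we have $\ell(A_1)=\theta_1\ell(A_0)$.

Suppose that $A_{k-1}$ and $A_k$ are cutting times of $\la$ and that $\ell(A_k)=\theta_k\ell(A_{k-1})$. By \eqref{eq:drop}, every positive cutting time $S$ satisfies $\ell(S-1)\ge(1+\la^{-S})\ell(S)$. Since $1/(1-\theta_{k+1})\le1+4\la^{-A_{k+1}}\le1+\la^{-A_{k-1}}$, we obtain
\[
\ell(A_{k-1})<\la^{A_k}\ell(A_k)=\frac{\ell(A_{k-1})}{1-\theta_{k+1}}\le\ell(A_{k-1}-1).
\]
By \eqref{eq:gap}, the cutting time after $A_k$ is $A_{k+1}$. Now \eqref{eq:drop} reads
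\[
\ell(A_{k+1})+2(r-1)\la^{-A_{k+1}}=\theta_{k+1}\ell(A_k)<2\la^{-A_{k+1}}
\]
with an integer $r\ge1$. So $r=1$ and $\ell(A_{k+1})=\theta_{k+1}\ell(A_k)$.

By induction, the cutting times from $A_1$ on are exactly the $A_k$, and
\[
\ell(A_k)\asymp\la^{-(A_1+\dots+A_k)}\asymp\la^{-A_{k+2}}.
\]
Proposition \ref{prop:formula} gives $\hh^-(q_\la)=D(q_\la)\lim A_{k+2}/A_{k+1}=\vp D(q_\la)$.

Finally, every large $n$ satisfies $A_k+A_{k-4}\le n<A_{k+1}+A_{k-3}$ for some $k$. Let $j$ be the largest of $k-4,k-3,k-2$ with $A_k+A_j\le n$. In all three cases $A_k+A_{j+2}\ge n+A_{k-4}$. By \eqref{eq:L},
\[
L(n)\le\la^{-A_k}\ell(A_j)\le C\la^{-n-A_{k-4}}.
\]
Since $A_{k-4}/(A_{k+1}+A_{k-3})\to1/Y$, we get $\hh(q_\la)\ge(1+1/Y)D(q_\la)$, and equality holds by (i). This proves (ii), and with it Theorem \ref{thm:3}.\qed

\begin{thebibliography}{99}

\bibitem{AS} S. Akiyama and K. Scheicher, Symmetric shift radix systems and finite expansions, \emph{Math. Pannon.} 18 (2007).

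\bibitem{ABK} R. Alcaraz Barrera, S. Baker and D. Kong, Entropy, topological transitivity, and dimensional properties of unique $q$-expansions, \emph{Trans. Amer. Math. Soc.} 371 (2019); arXiv:1609.02122.

\bibitem{A} P. Allaart, An algebraic approach to entropy plateaus in non-integer base expansions, arXiv:1812.09446.

\bibitem{AlBK} P. Allaart, S. Baker and D. Kong, Bifurcation sets arising from non-integer base expansions, \emph{J. Fractal Geom.} 6 (2019); arXiv:1706.05190.

\bibitem{AK} P. Allaart and D. Kong, On the continuity of the Hausdorff dimension of the univoque set, \emph{Adv. Math.} 354 (2019); arXiv:1804.02879.

\bibitem{BR} O. F. Bandtlow and H. H. Rugh, Entropy-continuity for interval maps with holes, arXiv:1510.06043.

\bibitem{BSV} M. Barnsley, W. Steiner and A. Vince, Critical itineraries of maps with constant slope and one discontinuity, \emph{Math. Proc. Cambridge Philos. Soc.} 157 (2014).

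\bibitem{BM} K. Brucks and M. Misiurewicz, The trajectory of the turning point is dense for almost all tent maps, \emph{Ergodic Theory Dynam. Systems} 16 (1996).

\bibitem{Bru} H. Bruin, Combinatorics of the kneading map, \emph{Internat. J. Bifur. Chaos} 5 (1995).

\bibitem{CT} C. Carminati and G. Tiozzo, The local H\"older exponent for the dimension of invariant subsets of the circle, arXiv:1410.5761.

\bibitem{DM} N. Dobbs and N. Mihalache, Diabolical entropy, arXiv:1610.02563.

\bibitem{GS} P. Glendinning and N. Sidorov, Unique representations of real numbers in non-integer bases, \emph{Math. Res. Lett.} 8 (2001).

\bibitem{Hof} F. Hofbauer, The topological entropy of the transformation $x\mapsto ax(1-x)$, \emph{Monatsh. Math.} 90 (1980).

\bibitem{Kew} J. Kewarth, The local H\"older exponent of core entropy, arXiv:2611.36712.

\bibitem{KKL} V. Komornik, D. Kong and W. Li, Hausdorff dimension of univoque sets and Devil's staircase, \emph{Adv. Math.} 305 (2017), 165--196.

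\bibitem{KL} V. Komornik and P. Loreti, Subexpansions, superexpansions and uniqueness properties in non-integer bases, \emph{Period. Math. Hungar.} 44 (2002).

\bibitem{KLD} D. Kong, W. Li and F. M. Dekking, Intersections of homogeneous Cantor sets and beta-expansions, \emph{Nonlinearity} 23 (2010).

\bibitem{LSZ} J. Lu, W. Steiner and Y. Zou, Hausdorff dimension of double base expansions and binary shifts with a hole, arXiv:2509.04227.

\bibitem{LM} M. Lyubich and J. Milnor, The Fibonacci unimodal map, \emph{J. Amer. Math. Soc.} 6 (1993).

\bibitem{MT} J. Milnor and W. Thurston, On iterated maps of the interval, in \emph{Dynamical Systems}, Lecture Notes in Math. 1342, Springer, 1988.

\bibitem{P} W. Parry, On the $\beta$-expansions of real numbers, \emph{Acta Math. Acad. Sci. Hungar.} 11 (1960).

\bibitem{T} G. Tiozzo, The local H\"older exponent for the entropy of real unimodal maps, arXiv:1707.01575.

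\end{thebibliography}

\end{document}
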